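\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\def\N{\mathbb N}
\def\tEnd{\widetilde{\End}}
\newcommand{\cl}[1]{\langle #1\rangle}
\begin{document}
\begin{center}
{\Large Whitehead Groups of Local Augmentations\\[0.5ex]
and Rank-One Updates}\\[2ex]
{December 2026}{\def\thefootnote{}\footnote{2020 Mathematics Subject
Classification 19B99; 15A15; 16S10.}\addtocounter{footnote}{-1}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
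\end{center}

\begin{abstract}
We give a short proof of Sheiham's computation of the Whitehead group
$K_1(B)$ of a ring with a local augmentation $B\to A$. As in his work, a
computation of the endomorphism class group $\tEnd_0(A)$ follows.

The necessary determinant is defined by the way it changes when a rank-one
matrix is added to its argument. It exists by the universal property of the
tensor product. Neither Gaussian elimination nor induction on the size of a
matrix is used.
\end{abstract}

\section{Introduction}
\subsection{Endomorphisms}
Over a commutative ring $A$, the polynomial $\det(1-\alpha x)$ is a complete
invariant of an endomorphism $\alpha:A^n\to A^n$, provided that one ignores
extensions and zero maps. This is a theorem of Almkvist~\cite{Alm74}. The
group in which the classification takes place makes sense for every ring:
$\tEnd_0(A)$ is the Grothendieck group of pairs $(A^n,\alpha)$, formed with
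respect to short exact sequences, modulo the class of $(A,0)$.

Sheiham~\cite{She03} removed the commutativity hypothesis. Let $x$ be a
central indeterminate and let $\Sigma^{-1}A[x]$ be the universal localization
of $A[x]$ at the square matrices with invertible constant term. Setting $x=0$
gives a homomorphism $\epsilon_\Sigma:\Sigma^{-1}A[x]\to A$.

\begin{maintheorem}[Sheiham]\label{thm:end}
For every ring $A$, the assignment $[A^n,\alpha]\mapsto D(1-\alpha x)$ is an
isomorphism $\tEnd_0(A)\to\epsilon_\Sigma^{-1}(1)/C$.
\end{maintheorem}

Here $C$ and $D$ are the group and the determinant of theorem~\ref{thm:main}
below, formed for the ring $B=\Sigma^{-1}A[x]$.\footnote{The statement
in~\cite{She03} writes the generators of $C$ with $a,b\in A[x]$. The proof
given there, like ours, has $a,b\in\Sigma^{-1}A[x]$.}

\subsection{Local Augmentations}
The homomorphism $\epsilon_\Sigma$ has a section and detects invertibility of
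square matrices. A homomorphism with these two properties is called a local
augmentation. Our purpose is to give a simple proof of the main theorem
of~\cite{She03}, which applies to all of them.

\begin{maintheorem}[Sheiham's Main Theorem]\label{thm:main}
Let $\epsilon:B\to A$ be a local augmentation, and let $C$ be the subgroup of
$\epsilon^{-1}(1)$ generated by the elements
\begin{equation*}
(1+ab)(1+ba)^{-1}\qquad(a,b\in B,\ \epsilon(ab)=\epsilon(ba)=0).
\end{equation*}
The inclusions of $\GL(A)$ and $\epsilon^{-1}(1)$ in $\GL(B)$ induce an
isomorphism
\begin{equation*}
\Phi:K_1(A)\oplus\frac{\epsilon^{-1}(1)}{C}\xrightarrow{\ \cong\ }K_1(B).
\end{equation*}
Its inverse is $[\alpha]\mapsto([\epsilon(\alpha)],D(\alpha))$, where $D$ is
the function of proposition~\ref{prop:D}.
\end{maintheorem}

In~\cite{She03} this is applied to localized group rings, to twisted power
series rings, and to the computation by Pajitnov and Ranicki~\cite{PajRan00}
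of the Whitehead group of the Novikov ring.

The difficulty is to construct $D$ and to show that it is a homomorphism.
Sheiham follows Dieudonn\'e~\cite{Die43} and multiplies the pivots of a
Gaussian elimination. He finds a presentation of the kernel of
$K_1(B)\to K_1(A)$ and checks its three families of relations. The central
step is a simultaneous induction on matrix sizes, which proves
multiplicativity, in three cases, together with the identity
$D(1+\alpha\beta)=D(1+\beta\alpha)$ for rectangular matrices.

Two other lines of work are close. First, $I=\Ker(\epsilon)$ lies in the
Jacobson radical of $B$, so theorem~\ref{thm:main} can be deduced from the
older description of $K_1(B,I)$ for a radical ideal, due to
Vaserstein~\cite{Vas69} and Swan~\cite{Swa71} (see also
Oliver~\cite[Ch.1]{Oli88}). That result contains the whole difficulty, and
the proofs of it known to us also proceed by row and column reduction. We do
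not use it; our argument proves it too (remark~\ref{rem:relative}). Second,
Dotto, Krause, Nikolaus and Patchkoria~\cite{DKNP22} construct a determinant
for power series from their theory of Witt vectors with coefficients. Its
values lie in a completed group, and they point out that the uncompleted
setting of theorem~\ref{thm:end} still depends on the Gauss algorithm.

\subsection{Rank-One Updates}
Over a commutative ring, an invertible matrix $\alpha$, a column $u$ and a
row $v$ satisfy the classical `matrix determinant lemma'
\begin{equation*}
\det(\alpha+uv)=\det(\alpha)\,(1+v\alpha^{-1}u).
\end{equation*}
We use this rule to {\em define} $D$. Every $\alpha\in\GL(B)$ is obtained
from $\epsilon(\alpha)$ by adding finitely many products $uv$ in which $v$
has entries in $I$, so the only question is whether the rule is consistent.
Now the relations among such products are exactly those of a tensor product:
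additivity in $u$, additivity in $v$, and $(ub)v=u(bv)$. The first two are
checked by one line of algebra each, and the third is the relation defining
$C$. Multiplicativity of $D$ can then be read off from the rule.

The ingredients are familiar. Identities~(\ref{SM}) below are those behind
the Sherman--Morrison formula~\cite{SheMor50}. Lemma~\ref{lem:tensor} goes
back to Whitney~\cite{Whi38}; see also Brown and Loday~\cite[\S2]{BroLod87}.
The Hattori--Stallings trace~\cite{Hat65,Sta65} is the additive model for
defining an invariant on rank-one maps through a tensor product. The two
lemmas of section~\ref{section:C} are standard, and versions of both appear
in~\cite[\S3]{She03}. Our contribution is the existence proof in
proposition~\ref{prop:D} and the resulting route to theorem~\ref{thm:main},
which we have not seen elsewhere. The proof of theorem~\ref{thm:main} relies
on none of the works cited. \bigskip

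Section~\ref{section:def} fixes notation and records the property of tensor
products that we need. Section~\ref{section:C} shows that
$\epsilon^{-1}(1)/C$ is an abelian group which maps to $K_1(B)$. In
section~\ref{section:proof} we construct $D$ and prove both theorems.

\section{Definitions and Examples}\label{section:def}
All rings are associative and unital.

\subsection{Local Augmentations}
\begin{definition}
A {\em local augmentation} is a ring homomorphism $\epsilon:B\to A$, together
with a ring homomorphism $j:A\to B$ satisfying $\epsilon j=\id_A$, such that
a square matrix $\alpha$ over $B$ is invertible whenever $\epsilon(\alpha)$
is.
\end{definition}
We identify $A$ with the subring $j(A)$ and put $I=\Ker(\epsilon)$. Thus
$\epsilon^{-1}(1)=1+I$ is a group under multiplication.

\begin{example}\label{ex:local}
The constant term map $A[[x]]\to A$ is a local augmentation, as one sees by
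summing a geometric series. So is $\epsilon_\Sigma:\Sigma^{-1}A[x]\to A$,
by~\cite[Lemma 3.1]{She01}.
\end{example}

From now on $\epsilon:B\to A$ is a local augmentation.

\subsection{Matrices and $K_1(B)$}
We regard the elements of $\GL(B)=\bigcup_n\GL_n(B)$ as $\N\times\N$ matrices
by continuing the diagonal with ones. In particular
$1+I\subset\GL_1(B)\subset\GL(B)$. The group $K_1(B)$ is the abelianization
of $\GL(B)$. We write it multiplicatively, and denote the class of $\alpha$
by $[\alpha]$. An elementary matrix $E_{ij}(b)$ has trivial class, since it
is the commutator of $E_{ik}(b)$ and $E_{kj}(1)$ for any $k\neq i,j$.

In the following list, columns, rows and matrices are indexed by $\N$ and
have only finitely many non-zero entries:
\begin{itemize}
\item $U$ is the right $B$-module of columns with entries in $B$;
\item $V$ is the left $B$-module of rows with entries in $I$;
\item $M$ is the additive group of matrices with entries in $I$.
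\end{itemize}
Since $U$ is free on the standard columns $e_1,e_2,\dots$, an element of
$U\otimes_BV$ is uniquely a finite sum $\sum e_i\otimes v_i$. The matrix
$\sum e_iv_i$ has rows $v_i$, so
\begin{equation}\label{tensor}
U\otimes_BV\cong M,\qquad u\otimes v\mapsto uv.
\end{equation}
Because $\epsilon$ is local, adding an element of $M$ to an element of
$\GL(B)$ gives an element of $\GL(B)$. Every $\alpha\in\GL(B)$ has a unique
expression
\begin{equation}\label{split}
\alpha=\alpha_0+m\qquad(\alpha_0\in\GL(A),\ m\in M),
\end{equation}
namely the one with $\alpha_0=\epsilon(\alpha)$. We call the passage from
$\alpha$ to $\alpha+uv$, where $u\in U$ and $v\in V$, an {\em update}.
By~(\ref{tensor}) and~(\ref{split}), each $\alpha\in\GL(B)$ is reached from
$\epsilon(\alpha)$ by finitely many updates.

\subsection{Tensor Products}
The universal property of $U\otimes_BV$ does not require the target group to
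be abelian.

\begin{lemma}\label{lem:tensor}
Let $G$ be a group and let $T:U\times V\to G$ be a homomorphism in each
variable separately. If $T(ub,v)=T(u,bv)$ for all $u\in U$, $v\in V$ and
$b\in B$, then there is a homomorphism $M\to G$ sending each $uv$ to
$T(u,v)$.
\end{lemma}
\begin{proof}
The two ways of expanding $T(u+u',v+v')$ give
\begin{equation*}
T(u,v)\,T(u,v')\,T(u',v)\,T(u',v')=T(u,v)\,T(u',v)\,T(u,v')\,T(u',v').
\end{equation*}
Cancelling the outer factors shows that any two values of $T$ commute. They
therefore generate an abelian group, and the usual universal property applies
to~(\ref{tensor}).
\end{proof}

\section{The commutator group $C$}\label{section:C}
\begin{lemma}\label{lem:K1}
Let $u$ be a column and $v$ a row, both of length $n$ with entries in $B$. If
$1+uv$ and $1+vu$ are invertible then $[1+uv]=[1+vu]$ in $K_1(B)$.
\end{lemma}
\begin{proof}
The block matrix $\left(\begin{smallmatrix}1&-u\\v&1\end{smallmatrix}\right)$
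has the two factorizations
\begin{equation*}
\begin{pmatrix}1&-u\\0&1\end{pmatrix}
\begin{pmatrix}1+uv&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\v&1\end{pmatrix}
=
\begin{pmatrix}1&0\\v&1\end{pmatrix}
\begin{pmatrix}1&0\\0&1+vu\end{pmatrix}
\begin{pmatrix}1&-u\\0&1\end{pmatrix}.
\end{equation*}
The outer factors are products of elementary matrices, and the middle factor
on the right is conjugate to $1+vu\in\GL_1(B)$ by a permutation matrix.
\end{proof}

\begin{lemma}\label{lem:abelian}
The group $C$ contains the commutator subgroup of $1+I$.
\end{lemma}
\begin{proof}
Given $g,h\in1+I$, take $a=g$ and $b=(h-1)g^{-1}\in I$. Then $1+ab=ghg^{-1}$
and $1+ba=h$.
\end{proof}

Hence $W=(1+I)/C$ is an abelian group. Writing $\cl{g}$ for the class of $g$
in $W$, we have
\begin{equation}\label{cyclic}
\cl{1+yb}=\cl{1+by}\qquad(y\in I,\ b\in B).
\end{equation}
The case $n=1$ of lemma~\ref{lem:K1} shows that $C$ has trivial image in
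$K_1(B)$. So the homomorphism $\Phi([\alpha_0],\cl{g})=[\alpha_0][g]$ of
theorem~\ref{thm:main} is well-defined.

\section{Proof of Theorems~\ref{thm:end} and~\ref{thm:main}}
\label{section:proof}
The first theorem follows from the second just as in~\cite{She03}.

\begin{proof}[Proof of theorem~\ref{thm:end}]
Put $B=\Sigma^{-1}A[x]$. By Ranicki~\cite[Prop.10.21]{Ran98}, the map
$[A^n,\alpha]\mapsto[1-\alpha x]$ is an isomorphism from $\tEnd_0(A)$ to the
kernel of $K_1(B)\to K_1(A)$. By example~\ref{ex:local} and
theorem~\ref{thm:main}, $D$ carries this kernel isomorphically onto
$\epsilon_\Sigma^{-1}(1)/C$.
\end{proof}

We return to an arbitrary local augmentation and construct the determinant.

\begin{proposition}\label{prop:D}
There is a unique function $D:\GL(B)\to W$ which equals $1$ on $\GL(A)$ and
satisfies
\begin{equation}\label{rule}
D(\alpha+uv)=D(\alpha)\,\cl{1+v\alpha^{-1}u}
\qquad(\alpha\in\GL(B),\ u\in U,\ v\in V).
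\end{equation}
\end{proposition}
\begin{proof}
Uniqueness holds because $\alpha$ is reached from $\epsilon(\alpha)$ by
updates. For existence, define maps $T(u,v)$ from the set $\GL(B)\times W$ to
itself by
\begin{equation*}
T(u,v):(\alpha,w)\longmapsto
\bigl(\alpha+uv,\ w\,\cl{1+v\alpha^{-1}u}\bigr).
\end{equation*}
We check the hypotheses of lemma~\ref{lem:tensor}. Put $\beta=\alpha+uv$ and
$g=1+v\alpha^{-1}u$. Then $v\alpha^{-1}\beta=gv$ and
$\beta\alpha^{-1}u=ug$, that is,
\begin{equation}\label{SM}
v\alpha^{-1}=gv\beta^{-1},\qquad\alpha^{-1}u=\beta^{-1}ug.
\end{equation}
For $u'\in U$ and $v'\in V$ it follows that
\begin{align*}
1+v\alpha^{-1}(u+u')&=g+v\alpha^{-1}u'=g\,(1+v\beta^{-1}u'),\\
1+(v+v')\alpha^{-1}u&=g+v'\alpha^{-1}u=(1+v'\beta^{-1}u)\,g.
\end{align*}
As $W$ is abelian, these equations say that
\begin{equation*}
T(u+u',v)=T(u',v)\circ T(u,v),\qquad T(u,v+v')=T(u,v')\circ T(u,v).
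\end{equation*}
Since $T(0,v)$ is the identity, $T(u,v)$ is a permutation with inverse
$T(-u,v)$. Finally $T(ub,v)=T(u,bv)$, by~(\ref{cyclic}) with
$y=v\alpha^{-1}u$.

Lemma~\ref{lem:tensor}, applied to the group of permutations of
$\GL(B)\times W$, now gives an action of $M$ on this set in which $uv$ acts as
$T(u,v)$. Each $m\in M$ is a sum of products $uv$, so it acts on the first
coordinate by adding $m$. For $\alpha=\alpha_0+m$ as in~(\ref{split}), define
$D(\alpha)$ by
\begin{equation*}
m\cdot(\alpha_0,1)=(\alpha,D(\alpha)).
\end{equation*}
Taking $m=0$ gives $D(\alpha_0)=1$, and acting on both sides by $uv$
gives~(\ref{rule}).
\end{proof}

\begin{lemma}\label{lem:mult}
$D(\alpha\beta)=D(\alpha)D(\beta)$ for all $\alpha,\beta\in\GL(B)$.
\end{lemma}
\begin{proof}
An update of either factor is an update of the product. By~(\ref{rule}),
\begin{align*}
D\bigl((\alpha+uv)\beta\bigr)&=D\bigl(\alpha\beta+u(v\beta)\bigr)
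=D(\alpha\beta)\,\cl{1+v\alpha^{-1}u},\\
D\bigl(\alpha(\beta+uv)\bigr)&=D\bigl(\alpha\beta+(\alpha u)v\bigr)
=D(\alpha\beta)\,\cl{1+v\beta^{-1}u}.
\end{align*}
Thus $D(\alpha\beta)D(\alpha)^{-1}D(\beta)^{-1}$ is unchanged when $\alpha$
or $\beta$ is updated. It equals $1$ when $\alpha,\beta\in\GL(A)$, and hence
always.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Since $D$ is a homomorphism to an abelian group, there is a homomorphism
\begin{equation*}
\Psi:K_1(B)\to K_1(A)\oplus W,\qquad
[\alpha]\mapsto([\epsilon(\alpha)],D(\alpha)).
\end{equation*}
For $g\in1+I$, rule~(\ref{rule}) with $\alpha=1$, $u=e_1$ and
$v=(g-1,0,0,\dots)$ gives $D(g)=\cl{g}$. As $D$ is trivial on $\GL(A)$, we
obtain $\Psi\Phi=\id$.

It remains to see that $\Phi$ is onto. By lemma~\ref{lem:K1},
\begin{equation*}
[\alpha+uv]=[\alpha]\,[1+(\alpha^{-1}u)v]=[\alpha]\,[1+v\alpha^{-1}u],
\end{equation*}
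so an update multiplies the class of a matrix by the class of an element of
$1+I$. Therefore every $[\alpha]$ has the form $[\epsilon(\alpha)][g]$ with
$g\in1+I$.
\end{proof}

The proof is complete. We close by comparing it with the earlier
constructions.

\begin{example}
Suppose $\alpha=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$
and $\epsilon(\alpha)=1$. One passes from $1$ to $\alpha$ by two updates, one
for each row. The two possible orders give
\begin{equation*}
D(\alpha)=\cl{a}\cl{d-ca^{-1}b}=\cl{d}\cl{a-bd^{-1}c}.
\end{equation*}
So independence of the choice of pivot is an instance of the commutativity
found in lemma~\ref{lem:tensor}. In any size, a matrix $\alpha$ with
$\epsilon(\alpha)=1$ has the same class in $K_1(B)$ as the product of its
pivots. Hence $D(\alpha)$ agrees with the determinant of~\cite{She03}.
\end{example}

\begin{remark}
Let $C_0\subset C$ be generated by the elements $(1+ab)(1+ba)^{-1}$ with
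$a\in B$ and $b\in I$. Lemma~\ref{lem:abelian} and equation~(\ref{cyclic})
use only these generators, so the whole proof applies with $C_0$ in place of
$C$. Both groups are therefore the kernel of $1+I\to K_1(B)$, and we recover
the equality $C=C_0$ of~\cite[\S3]{She03}.
\end{remark}

\begin{remark}\label{rem:relative}
The same argument gives the Vaserstein--Swan isomorphism
$K_1(B,I)\cong(1+I)/C_0$ for any ideal $I$ in the Jacobson radical of a ring
$B$. In that case $1+M$ is a normal subgroup of $\GL(B)$ and
$K_1(B,I)=(1+M)/[\GL(B),1+M]$. In the proofs of proposition~\ref{prop:D},
lemma~\ref{lem:mult} and theorem~\ref{thm:main}, replace $\GL(B)$, $\GL(A)$,
$K_1(B)$ and $C$ by $1+M$, $\{1\}$, $K_1(B,I)$ and $C_0$. Two further
observations are needed. For $\gamma\in\GL(B)$, the function
$\alpha\mapsto D(\gamma\alpha\gamma^{-1})$ satisfies~(\ref{rule}), so it
equals $D$ by uniqueness; thus $D$ descends to $K_1(B,I)$. Also,
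lemma~\ref{lem:K1} holds in $K_1(B,I)$ when $v$ has entries in $I$, because
in its proof the upper triangular factor acts by conjugation and the lower
triangular factor lies in $[\GL(B),1+M]$.
\end{remark}

\end{document}
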